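\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ob}{Observation}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{\bf On the metric dimension of the power graph\\ of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the power graph $\mathcal P_G$ of a finite group $G$, two distinct
elements are joined when one lies in the cyclic subgroup generated by the
other. Feng, Ma and Wang found a formula for the metric dimension of
$\mathcal P_G$ that holds for every finite group. We give a short,
self-contained proof of it. The only group theory needed is the subgroup
structure of cyclic groups and the theorems of Lagrange and Cauchy. As an
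application, we recover the values for cyclic groups.
\end{abstract}

\section{Introduction}
Throughout, groups are finite, and graphs are finite, simple and undirected.
The identity of a group is written $e$, and the order of an element $x$ is
written $o(x)$. An {\em involution} is an element of order $2$.

The vertices of the {\em power graph} $\mathcal P_G$ are the elements of the
group $G$, and distinct $x,y$ are adjacent when $x\in\gen y$ or $y\in\gen x$.
The directed version goes back to Kelarev and Quinn \cite{KQ}, and the
undirected one to Chakrabarty, Ghosh and Sen \cite{CGS}. The subject is
surveyed in \cite{AKC,KSCT}.

Let $\Gamma$ be a connected graph with distance function $d$. A set $S$ of
vertices is {\em resolving} if for any two distinct vertices $x,y$ some
$z\in S$ has $d(x,z)\ne d(y,z)$. The least size of such a set is the
{\em metric dimension} $\dim(\Gamma)$. This notion is due to Harary and
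Melter \cite{HM} and to Slater \cite{Sl}.

Feng, Ma and Wang \cite[Theorem 3.22]{FMW} expressed $\dim(\mathcal P_G)$
through $|G|$, the number of twin classes and the number of so-called
resolving involutions, with a separate formula for one exceptional family of
groups. Their theorem is quoted and applied in \cite{AAMBK}. Related work
treats the strong metric dimension \cite{MFW}, enhanced power graphs
\cite{MS}, reduced power graphs \cite{ML} and difference graphs \cite{MPK}.
The only proof of the theorem known to us is the original one. It uses
Cameron's description of elements with equal closed neighborhoods \cite{Cam},
the classification of $p$-groups with a single subgroup of order $p$, two
counting arguments modulo $p$, and separate analyses of resolving involutions
in cyclic and in noncyclic groups.

The proof below needs none of these. It examines only those pairs $x,y$ for
which the vertices distinguishing $x$ from $y$ include no twins. For such
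pairs the identity $\gen{x,xu}=\gen{x,u}$ replaces both counting arguments
(Lemma~\ref{coset}), and a single statement (Proposition~\ref{structure})
serves for the upper and the lower bounds.

Several ingredients are borrowed, although all are proved here. The exchange
of twins in Lemma~\ref{reduction} comes from Hernando et al.\
\cite[Section 2.1]{He}. From \cite{FMW} we take the notation, the use of class
representatives, the use of elements of order $2p$ as test vertices, and the
idea of getting a lower bound from disjoint triples
\cite[Lemma 3.16]{FMW}. Lemma~\ref{inverse} is a form of Claims 1 and 2 in
the proof of \cite[Theorem 3.22]{FMW}.

Section 2 contains the proof, followed by the application to cyclic groups.

\section{Metric dimension}
Fix a group $G$. Subsection 2.1 reduces the computation of
$\dim(\mathcal P_G)$ to finding a smallest set that meets every member of a
certain family. Subsection 2.2 describes the members of this family, and
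Subsection 2.3 derives the formula.

\subsection{Equivalence classes}
Let $N(x)$ be the set of neighbors of $x$ in $\mathcal P_G$, and let
$N[x]=N(x)\cup\{x\}$. Write $x\equiv y$ when $N(x)=N(y)$ or $N[x]=N[y]$. For
$x\neq y$ this says that every third vertex is adjacent to both or to neither,
that is, the transposition $(x\,y)$ is an automorphism of $\mathcal P_G$.
Since $(x\,z)=(x\,y)(y\,z)(x\,y)$ for distinct $x,y,z$, the relation $\equiv$
is an equivalence. Let $\overline x$ be the class of $x$, and $\mathcal U(G)$
the set of classes. Distinct equivalent elements are {\em twins}, and a set
containing no pair of twins is {\em twin-free}.

For distinct $x,y\in G$, put $R\{x,y\}=\{z\in G\mid d(x,z)\ne d(y,z)\}$. A set
is resolving exactly when it meets every $R\{x,y\}$. As $N[e]=G$, all
distances are at most $2$, and so
\[
R\{x,y\}=\{x,y\}\cup\bigl(N[x]\mathbin{\triangle}N[y]\bigr),
\]
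where $\triangle$ is the symmetric difference. In particular, $x$ and $y$ are
twins exactly when $R\{x,y\}=\{x,y\}$. Call the pair $\{x,y\}$ {\em critical}
if $R\{x,y\}$ is twin-free.

Fix a set $X$ consisting of one representative of each class. Let
$\mathcal R$ be the family of all sets $R\{x,y\}$ contained in $X$; each of
them comes from a critical pair. Let $\tau$ be the least size of a subset of
$X$ that meets every member of $\mathcal R$.

\begin{lemma}\label{reduction}
{\rm(i)} Every twin-free set is mapped into $X$ by some automorphism of
$\mathcal P_G$ that preserves each class. In particular, if $\{x,y\}$ is
critical, such an automorphism maps $R\{x,y\}$ onto a member of $\mathcal R$.

{\rm(ii)} $\dim(\mathcal P_G)=|G|-|\mathcal U(G)|+\tau$.
\end{lemma}
\begin{proof}
(i) Swap each element of the set that is not in $X$ with its representative.
These transpositions are disjoint, and each is an automorphism. Their product
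$\sigma$ is as required, and $\sigma(R\{x,y\})=R\{\sigma(x),\sigma(y)\}$.

(ii) The complement of a resolving set is twin-free. By (i), some smallest
resolving set therefore has the form $(G\setminus X)\cup H$ with
$H\subseteq X$. The sets $R\{x,y\}$ missed by $G\setminus X$ are precisely the
members of $\mathcal R$. So a set of this form is resolving if and only if $H$
meets all of them.
\end{proof}

\subsection{Resolving involutions}
We recall two definitions from \cite{FMW}. An involution $w$ is
{\em resolving} if $R\{x,y\}=\{x,y,w\}$ for some $x,y\notin\overline w$, and
$W(G)$ is the set of these involutions. Next, consider the following
conditions on $G$ and an odd prime $p$.

\medskip
(C1) The primes dividing $|G|$ are exactly $2$ and $p$.

(C2) $G$ has just one subgroup of order $p$.

(C3) No element of $G$ has order $4$.

(C4) Every involution of $G$ is a power of an element of order $2p$.
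\medskip

\noindent Let $\Psi^+$ be the class of groups satisfying (C1)--(C4) for some
odd prime $p$. The exceptional family $\Psi$ of \cite{FMW} consists of the
noncyclic members of $\Psi^+$.

The following facts are immediate, and we use them without further reference.

\begin{ob}
(i) If $\gen x=\gen y$, then $N[x]=N[y]$. In particular, $N[x]=N[x^{-1}]$.

(ii) If $z\in N[x]$, then $\gen{x,z}$ is cyclic.

(iii) If $w$ is an involution and $z\ne e$, then $w\in N[z]$ if and only if
$w\in\gen z$. A cyclic group has at most one involution, and no two
involutions are adjacent.
\end{ob}

\begin{lemma}\label{inverse}
If $\{x,y\}$ is critical, then $x$ and $y$ are adjacent, and
$N[x]\mathbin{\triangle}N[y]$ is a nonempty set of involutions.
\end{lemma}
\begin{proof}
The set $D=N[x]\mathbin{\triangle}N[y]$ is nonempty because $x\not\equiv y$.
It is twin-free, it omits $e$, and with each $z$ it contains the equivalent
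element $z^{-1}$. Hence it consists of involutions. If $x$ and $y$ were
nonadjacent, both would lie in $D$ and so be involutions. No involution would
then be adjacent to either, giving $D=\{x,y\}$ and $x\equiv y$, a
contradiction.
\end{proof}

\begin{lemma}\label{coset}
If $\{x,e\}$ is critical, then $\gen{x,u}$ is cyclic for every $u\in G$.
\end{lemma}
\begin{proof}
By Lemma~\ref{inverse}, every element outside $N[x]$ is an involution. Suppose
that $\gen{x,u}$ is not cyclic. Then $u\notin N[x]$, so $u$ is an involution
in $R\{x,e\}$. A neighbor $z\ne e$ of $u$ would satisfy $u\in\gen z$ and
$o(z)>2$. Then $z\in N[x]$, and $\gen{x,u}$ would lie in the cyclic group
$\gen{x,z}$. Hence $N(u)=\{e\}$. Since $\gen{x,xu}=\gen{x,u}$, all of this
applies to $xu$ as well. Thus $u$ and $xu$ are twins in $R\{x,e\}$, a
contradiction.
\end{proof}

\begin{prop}\label{structure}
The elements of a critical pair can be named $x$ and $y$ so that $o(x)$ is an
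odd prime and one of the following holds.

{\rm(i)} $y=e$ and $G\in\Psi^+$.

{\rm(ii)} $R\{x,y\}\setminus\{x,y\}=\{w\}$, where $w\in W(G)$ and
$x,w\in\gen y$. Moreover, for each $v\in\{x,y,w\}$, the only involution $u$
with $\gen{v,u}$ cyclic is $w$.
\end{prop}
\begin{proof}
By Lemma~\ref{inverse}, we may choose the names so that some involution $w$
lies in $N[y]\setminus N[x]$. Then $x\ne e$ and $w\notin\gen x$, and
$w\ne y$ because $y\in N[x]$.

The group $C=\gen{x,w}$ is cyclic and contained in $N[y]$. For $y=e$ this
follows from Lemma~\ref{coset}. For $y\ne e$ we have $w\in\gen y$, so
$y\notin\gen x$; as $x$ and $y$ are adjacent, $x\in\gen y$ and
$C\subseteq\gen y$.

The only involution of $C$ lies outside $\gen x$, so $o(x)$ is odd. Take a
prime $p$ dividing $o(x)$ and an element $c\in C$ of order $2p$. Since
$c\in N[y]$, Lemma~\ref{inverse} gives $c\in N[x]$. An element of even order
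is not a power of $x$, so $x\in\gen c$ and $o(x)=p$.

{\em Case 1.} $y=e$. By Lemma~\ref{inverse}, each element of order greater
than $2$ lies in $N[x]$. As $o(x)$ is prime, each such element has $x$ as a
power. This gives (C2) and (C3). It also gives (C1), by Cauchy's theorem and
the existence of $c$. Lemma~\ref{coset} gives (C4). So (i) holds.

{\em Case 2.} $y\ne e$. There is no involution in $N[x]$, and $w$ is the only
one in $N[y]$. Hence $R\{x,y\}=\{x,y,w\}$ by Lemma~\ref{inverse}. This set is
twin-free, so $w\in W(G)$. Now let $v\in\{x,y,w\}$. The group
$\gen{v,w}\subseteq\gen y$ is cyclic. Conversely, let $\gen{v,u}=\gen z$ with
$u$ an involution. If $v\in\{y,w\}$, then $u,w\in\gen z$. If $v=x$, then
$z\in N[x]$ and $o(z)>2$, so $z\in N[y]$ by Lemma~\ref{inverse}, and $u,w$
lie in the cyclic group $\gen{y,z}$. Either way $u=w$. So (ii) holds.
\end{proof}

\subsection{Formula}
It remains to read off $\tau$ from Proposition~\ref{structure}.

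\begin{thm}[Feng, Ma and Wang \cite{FMW}]\label{main}
For every finite group $G$,
\[
\dim(\mathcal P_G)=
\begin{cases}
|G|-|\mathcal U(G)|+1, & \text{if } G\in\Psi,\\
|G|-|\mathcal U(G)|+|W(G)|, & \text{if } G\notin\Psi.
\end{cases}
\]
\end{thm}
\begin{proof}
By Lemma~\ref{reduction}(ii), we must show that $\tau=1$ for $G\in\Psi$, and
that $\tau=|W(G)|$ otherwise.

{\em Case 1.} $G\in\Psi^+$, with odd prime $p$. Let $o(x)=p$, and let $I$ be
the set of involutions, which is nonempty by (C1). By (C1)--(C3), every
element of order greater than $2$ has $x$ as a power. Hence
\[
R\{x,e\}=\{x,e\}\cup I.
\]
This set is twin-free. Indeed, $e$ is its only member adjacent to all other
vertices; $x^{-1}$ is adjacent to $x$ and to no involution; and by (C4) each
involution has a neighbor of order $2p$, which is adjacent to no other
involution. So $\mathcal R\ne\emptyset$ by Lemma~\ref{reduction}(i).

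By Proposition~\ref{structure}, each member of $\mathcal R$ contains an
element of odd prime order. By (C1) and (C2) this element generates $\gen x$,
so it is the unique element of $X\cap\overline x$. Therefore $\tau=1$, as
required for $G\in\Psi$. If instead $G$ is cyclic, then $I$ has a single
element $w$, and the twin-free set $R\{x,e\}=\{x,e,w\}$ shows that
$W(G)=\{w\}$. Thus $\tau=|W(G)|$.

{\em Case 2.} $G\notin\Psi^+$. Now Proposition~\ref{structure}(ii) holds for
every critical pair. So $W(G)\cap X$ meets every member of $\mathcal R$, and
$\tau\le|W(G)|$.

Conversely, let $w\in W(G)$, say $R\{x,y\}=\{x,y,w\}$ with
$x,y\notin\overline w$. Then $x\not\equiv y$, so $\{x,y\}$ is critical. A twin
of $w$ would differ from $x$ and $y$ and be adjacent to exactly one of them,
so it would be a fourth element of $R\{x,y\}$. Hence $\overline w=\{w\}$. The
automorphism in Lemma~\ref{reduction}(i) therefore fixes $w$, and we may
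choose $x,y$ so that $R_w=\{x,y,w\}$ belongs to $\mathcal R$. By
Proposition~\ref{structure}(ii), each element of $R_w$ determines $w$. So the
sets $R_w$ with $w\in W(G)$ are pairwise disjoint, and $\tau\ge|W(G)|$.
\end{proof}

We close by deducing the values for the cyclic group $Z_n$, which were first
obtained in \cite[Corollary 3.23]{FMW}.

\begin{cor}
Let $n>1$ have $\delta$ positive divisors. Then
\[
\dim(\mathcal P_{Z_n})=
\begin{cases}
n-1, & \text{if $n$ is a prime power},\\
n-\delta+2, & \text{if $n=2p^m$ or $2^mp$, with $p$ an odd prime, $m\ge1$},\\
n-\delta+1, & \text{otherwise}.
\end{cases}
\]
\end{cor}
\begin{proof}
Call two integers {\em comparable} if one divides the other. In $Z_n$, we have
$z\in N[x]$ exactly when $o(z)$ and $o(x)$ are comparable. If $n$ is a prime
power, the graph is complete and has dimension $n-1$. Assume that $n$ is not a
prime power.

Elements of equal order are equivalent, and $e$ is equivalent to the
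generators. Suppose that $x\equiv y$, where $a=o(x)<b=o(y)$. If $x,y$ were
nonadjacent, then $b>2$ and $y^{-1}$ would be adjacent to $y$ but not to $x$.
So $a\mid b$, and the same divisors of $n$ are comparable with $a$ and with
$b$. If $a=1$, every prime divisor of $n$ divides $b$. Then $b$ is not a prime
power, so every prime power dividing $n$ divides $b$, and $b=n$. If $a>1$,
take a prime power $q^k$ dividing $b$ but not $a$, and a prime $r\neq q$
dividing $n$. Then $a\mid q^k$, so $r$ is comparable with neither $a$ nor $b$.
Now $ar$ is comparable with $a$ but not with $b$, a contradiction. Hence
$|\mathcal U(Z_n)|=\delta-1$, and an involution has no twin.

Clearly $|W(Z_n)|\le1$. The group $Z_n$ lies in $\Psi^+$ exactly when $n$ has
the form $2p^m$, and then $|W(Z_n)|=1$ by Case 1 of the preceding proof. If
$n=2^mp$, then $2$ is the only divisor of $n$ comparable with exactly one of
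$p$ and $2p$, so again $|W(Z_n)|=1$.

Conversely, let $W(Z_n)\ne\emptyset$ and $Z_n\notin\Psi^+$. Then a critical
pair exists. Proposition~\ref{structure}(ii) gives an odd prime $p$ and a
number $b$ with $2p\mid b\mid n$, such that each divisor of $n$ other than $2$
is comparable with both or neither of $p$ and $b$. Every divisor of $b$ greater
than $2$ is then a multiple of $p$, so $b=2p^k$. For an odd prime $r\ne p$, the
number $pr$ is not comparable with $b$, so $r\nmid n$. Thus $n=2^mp^l$, and
$m\ge2$ because $Z_n\notin\Psi^+$. The divisor $4p$ forces $k=1$. Then $p^2$ is
not comparable with $b$, so $l=1$. Theorem~\ref{main} now gives the result.
\end{proof}

\end{document}
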